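\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bD}{\overline{\Delta}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Non-emptiness of Bridgeland moduli spaces on surfaces}
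\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,H)$ be any polarized smooth complex projective surface. We prove that Bridgeland semistable objects exist in every class of sufficiently large discriminant, for every divisorial stability condition whose volume exceeds an explicit threshold. The bounds are uniform in the rank, and the threshold is optimal on $\PP^2$. As an application, we show that on every surface almost all numerically admissible walls are actual walls, and we find the asymptotic number of walls.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected complex projective surface, let $v$ be a class in its numerical Grothendieck group $K(X)$, and let $\sigma$ be one of the stability conditions of Bridgeland \cite{Br2} and Arcara--Bertram \cite{AB}. The $\sigma$-semistable objects of class $v$ have a moduli space $M_\sigma(v)$, which was recently shown to be projective whenever it is non-empty \cite{MY} (see also \cite{NTT}). In this paper, we solve the non-emptiness problem for $M_\sigma(v)$ on an arbitrary surface when the discriminant of $v$ is large and $\sigma$ lies above a fixed volume threshold.

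For sheaves the corresponding statement is classical: once the rank and $c_1$ are fixed, stable sheaves exist for $c_2\gg0$ (see \cite[\S 5.1]{HuL}). This settles the problem near the large volume limit. The difficulty is that the large volume chamber recedes as the discriminant grows. A fixed $\sigma$ is separated from it by more and more walls, and any one of them might be a \emph{collapsing wall}, beyond which no semistable objects remain.

To state the results, fix an ample divisor $H$, set $h=H/\sqrt{H^2}$, and let $B\in \NS(X)_\R$. For $s\in\R$ and $t>0$, let $\sigma_{s,t}$ be the stability condition with polarization $th$ and $B$-field $B+sh$. We write
$$e^{-B}\ch(v)=(r,\ xh+y,\ e),\qquad y\cdot h=0,$$
and we put
$$|y|^2=-y^2,\qquad \bD(v)=x^2-2re.$$
Thus $\bD(v)-|y|^2$ is the usual discriminant $\Delta(v)=c_1^2-2r\ch_2$. The threshold is the number
$$t_0=\frac{a+\sqrt{a^2+8b}}{4},\qquad\text{where}\quad a=|K_X\cdot h|,\quad b=\max\{0,-\chi(\OO_X)\}.$$
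It equals $\frac12|K_X\cdot h|$ unless $X$ is birationally ruled over a curve of genus at least $2$.

\begin{theorem}\label{thm-main}
For every $t_1>t_0$ there is a constant $C=C(X,H,t_1)$ with the following property. Let $B$ be arbitrary, and suppose $v\in K(X)$ satisfies
\begin{equation}\label{eq-large}
\bD(v)\geq C\,(1+r^2+|y|^2).
\end{equation}
Then there is a $\sigma_{s,t}$-semistable object of class $v$ for all $s\in\R$ and all $t\geq t_1$.
\end{theorem}

For fixed $r\neq 0$ and $c_1$, condition \eqref{eq-large} only asks that the discriminant be large. However, neither $t_0$ nor $C$ depends on the rank. The conclusion also holds in a neighborhood of $\sigma_{s,t}$ in the stability manifold. If $v$ is primitive, the objects are stable at a general point of this neighborhood (Remark \ref{rem-stable}). On $\PP^2$ we have $t_0=\frac32$, and the theorem fails for every smaller threshold (Example \ref{ex-sharp}). We do not claim that $t_0$ is optimal on every surface.

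Our second result concerns the problem of deciding which numerical walls are actual walls. Take $B=0$. The vectors $\bar v=(r,x,e)$ form a lattice $\Lambda\subset\R^3$, whose covolume we denote by $\lambda$. For instance, $\lambda=\sqrt{H^2}$ if $H$ generates $\NS(X)$. A numerical wall for $v$ is \emph{actual} if the semistable objects on its two sides differ. The Bogomolov inequality gives a necessary condition for this, and we call the walls satisfying it \emph{admissible} (Definition \ref{def-admissible}). Let $N(v)$ be the number of actual semicircular walls of radius at least $1$. When $r>0$, we only count walls to the left of the vertical wall.

\begin{theorem}\label{thm-count}
Fix $A>0$. Let $v\in K(X)$ satisfy $r\geq0$, $|y|\leq A(1+r)$ and $D:=\bD(v)\geq 2(1+r^2)$. Let $d$ be the divisibility of $\bar v$ in $\Lambda$. Then
$$N(v)=\frac{1-(1-1/d)^3}{8\pi^2\lambda}\,D^{3/2}\log\frac{D}{1+r^2}+O(D^{3/2}),$$
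and only $O(D^{3/2})$ of the admissible walls in the same range fail to be actual. The implied constants depend only on $X$, $H$ and $A$.
\end{theorem}

Uniformity in the rank is essential here. Even when $v$ has rank one, the proof applies Theorem \ref{thm-main} to classes of all ranks up to a constant multiple of $\sqrt D$.

On the plane, existence of semistable objects is usually proved by estimating the codimension of the unstable locus in a smooth stack. On a general surface this method is unavailable, since obstructions do not vanish. We replace it by a minimization argument which uses no deformation theory. If semistable objects disappear across a wall, we pick an object on the wall which becomes as little unstable as possible. Minimality forces a decomposition $v=[F]+[Q]$ into semistable objects on the wall with
$$\Hom(F,Q)=\Ext^1(F,Q)=0$$
(Proposition \ref{prop-collapse}). On walls of radius greater than $t_0$, this gives $\chi(F,Q)=\ext^2(F,Q)\geq0$, so the obstruction space enters with a favorable sign. On the other hand, a computation in an orthonormal frame adapted to the wall shows that $\chi(F,Q)<0$ (Proposition \ref{prop-euler}). Hence there is no collapsing wall, and it is enough to find one semistable object for one stability condition. The same minimization produces such an object among sheaves.

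For Theorem \ref{thm-count}, we show that each admissible wall is defined by a Farey neighbor $w$ of $v$. When Theorem \ref{thm-main} applies to $w$ and $v-w$, a non-split extension of semistable objects of these classes is semistable on exactly one side of the wall. The theorem then becomes a count of lattice points.

Non-emptiness of Bridgeland moduli spaces was previously understood on special surfaces. See \cite{BM} and \cite{MYY} for K3 and abelian surfaces, \cite{Nu1} and \cite{NY} for Enriques surfaces, and \cite{Nu2} for bielliptic surfaces. On $\PP^2$, the collapsing wall is computed in \cite{CHW}, and Li and Zhao \cite{LZ} give complete numerical criteria both for non-emptiness and for a wall to be actual. Li, Lin, Pertusi and Zhao \cite{LLPZ} prove non-emptiness in Kuznetsov components of many Fano threefolds by an induction in a lattice of rank two. On an arbitrary surface, the earlier results that we know of describe the shape of the numerical walls \cite{Mac} and the largest actual wall \cite{Bol}, \cite{CH2}. The use of extensions between Farey neighbors to realize a wall comes from Coskun and Huizenga \cite[Proposition 4.4]{CH1}, and our Proposition \ref{prop-farey} is a variant of their argument and of the one in \cite[\S2]{LLPZ}.

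\subsection*{Organization of the paper}
Section \ref{sec-prelim} collects the facts about stability conditions and walls that we need. In \S\ref{sec-minimal}, we carry out the minimization argument, first for complexes and then for sheaves. In \S\ref{sec-nonempty}, we estimate the Euler form along a wall and prove Theorem \ref{thm-main}. We construct actual walls in \S\ref{sec-farey} and count them in \S\ref{sec-count}.

\section{Preliminaries}\label{sec-prelim}

In this section, we fix notation and review the geometry of the $(s,t)$-half-plane. Our basic reference is \cite{MS}.

\subsection{Numerical invariants}
For $w\in K(X)$, write $e^{-B}\ch(w)=(r_w,c_w,e_w)$ with $c_w=x_wh+y_w$ and $y_w\cdot h=0$. Set $\bar w=(r_w,x_w,e_w)$. By the Hodge index theorem, $|y|=\sqrt{-y^2}$ is a Euclidean norm on $h^\perp$. We give $\R^3$ the bilinear form
$$\langle (r,x,e),(r',x',e')\rangle=xx'-re'-r'e.$$
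It has signature $(2,1)$ and determinant $-1$, and its quadratic form is $\bD$. We write $r(f)$ for the first coordinate of $f\in\R^3$. By Riemann--Roch,
\begin{equation}\label{eq-RR}
-\chi(w,u)=\langle\bar w,\bar u\rangle+y_w\cdot y_u+\tfrac12K_X\cdot(r_wc_u-r_uc_w)-\chi(\OO_X)\,r_wr_u.
\end{equation}

\subsection{Stability conditions}
Let $\Stab(X)$ be the manifold of stability conditions $\sigma=(Z,\cP)$ on $D^b(X)$ with the support property with respect to $K(X)$ \cite{Br1}. For such a $\sigma$, only finitely many classes of semistable objects have $|Z|$ below a given bound. Each category $\cP(\phi)$ is abelian, of finite length, and closed under extensions. The \emph{$\sigma$-stable factors} of an object are the Jordan--H\"older factors of its Harder--Narasimhan factors.

Define the slope of a sheaf to be $x/r$. Let $\cA_s$ be the category of complexes $E$ with cohomology in degrees $-1$ and $0$, such that $\mathrm H^{-1}(E)$ is torsion-free with Harder--Narasimhan slopes at most $s$, and $\mathrm H^0(E)$ modulo torsion has Harder--Narasimhan slopes greater than $s$. Put
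$$x^s=x-sr,\qquad e^s=e-sx+\tfrac12s^2r,\qquad Z_{s,t}=-e^s+\tfrac12t^2r+it\,x^s.$$
Note that $\bD=(x^s)^2-2re^s$ for every $s$.

\begin{theorem}[{\cite{AB}, \cite[Theorem 3.5]{BMS}, \cite[\S6]{MS}}]\label{thm-known}
The pairs $\sigma_{s,t}=(\cA_s,Z_{s,t})$ define a continuous map $\R\times\R_{>0}\to\Stab(X)$. There is a constant $C_H\geq0$, depending only on $(X,H)$, such that the class of every $\sigma_{s,t}$-semistable object satisfies
$$\bD\geq0\qquad\text{and}\qquad |y|^2\leq\bD+C_H\,(x^s)^2.$$
\end{theorem}

The following description of nearby stability conditions is standard; compare \cite[\S9]{Br2} and \cite[Lemma 2.1]{MY}.

\begin{lemma}\label{lem-local}
Let $\sigma_0=(Z_0,\cP_0)\in\Stab(X)$, suppose $Z_0(v)\in\R_{>0}e^{i\pi\phi}$, and set $\cB=\cP_0(\phi)$. There is a neighborhood $U$ of $\sigma_0$ such that the following hold for all $\sigma=(Z,\cP)\in U$.
\begin{enumerate}
\item Every $\sigma$-semistable object of class $v$ lies in $\cB$ after an even shift.
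\item If $E\in\cB$ has class $v$, then its $\sigma$-stable factors lie in $\cB$.
\item We have $\cB\subset\cP((\phi-\frac14,\phi+\frac14))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $0<\epsilon<\frac18$, choose $U$ so that the slicings are at distance less than $\epsilon$ from $\cP_0$. This gives (3). Let $E$ be as in (1) or (2). After an even shift, its $\sigma$-stable factors have phases within $\epsilon$ of $\phi$. The $\sigma_0$-Harder--Narasimhan factors $G$ of these objects have phases within $2\epsilon$ of $\phi$, and their classes add up to $v$. Hence $|Z_0(G)|\leq2|Z_0(v)|$, and the classes $[G]$ lie in a finite set independent of $\epsilon$. For $\epsilon$ small enough, every $G$ therefore has phase exactly $\phi$.
\end{proof}

In particular, a $\sigma_0$-stable object remains stable near $\sigma_0$.

\subsection{Numerical walls}
The central charge $Z_{s,t}$ is a surjection $\R^3\to\C$. Its kernel is spanned by
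$$p_{s,t}=\left(1,\ s,\ \tfrac12(s^2+t^2)\right),\qquad\text{and}\qquad \bD(p_{s,t})=-t^2.$$
For a plane $\Pi\subset\R^3$ of signature $(1,1)$, let
$$W_\Pi=\{(s,t):p_{s,t}\in\Pi\}.$$
If $f=(\alpha,\beta,\gamma)$ is a normal vector to $\Pi$ with $\bD(f)=1$, then $W_\Pi$ has equation $\frac12\alpha(s^2+t^2)-\beta s+\gamma=0$. It is thus a semicircle of radius
\begin{equation}\label{eq-radius}
\rho=1/|r(f)|
\end{equation}
if $\alpha\neq0$. Otherwise $\Pi=\{x=sr\}$ for some $s$, the set $W_\Pi$ is a vertical line, and we set $\rho=\infty$. At any point of $W_\Pi$, the plane $\Pi$ is the preimage under $Z_{s,t}$ of a real line in $\C$.

Suppose $\bD(v)>0$. Then $Z_{s,t}(v)$ never vanishes. The sets $W_\Pi$ with $\bar v\in\Pi$ are the \emph{numerical walls} for $v$, and they partition the half-plane. Put $D=\bD(v)$. An \emph{adapted frame} for such a wall is an orthogonal basis $f_0,f_1,f_2$ of $\R^3$ with
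$$f_0=\bar v/\sqrt D,\qquad f_1\in\Pi,\qquad \bD(f_1)=-1,\qquad \bD(f_2)=1.$$
The vector $q=(0,0,1)$ is isotropic, and $\langle q,f\rangle=-r(f)$. Expanding $q$ in an adapted frame gives
\begin{equation}\label{eq-ranks}
r(f_1)^2=r(f_0)^2+r(f_2)^2=\frac{r_v^2}{D}+\frac1{\rho^2}.
\end{equation}
The line $\R p_{s,t}\subset\Pi$ separates the two halves of the cone $\{\bD\geq0\}\cap\Pi$. Consequently, at every point of $W_\Pi$ and for every nonzero $f\in\R^3$,
\begin{equation}\label{eq-cone}
\bD(f)\geq0\ \text{ and }\ Z_{s,t}(f)\in\R_{>0}Z_{s,t}(v)\iff f=mf_0+\theta f_1\ \text{ with }\ |\theta|\leq m.
\end{equation}

The first part of the next lemma is the usual nested wall argument (see \cite{Mac}). Set $\kappa=\sqrt{1+C_H}$.

\begin{lemma}\label{lem-wall}
Let $F$ and $Q$ be semistable of the same phase at a point of $W_\Pi$, and suppose their classes map to $\Pi$.
\begin{enumerate}
\item They are semistable of the same phase at every point of $W_\Pi$.
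\item We have $|y_F|\leq\kappa\sqrt{\bD(F)}$.
\item If $\rho>\frac12K_X\cdot h$, then $\Ext^i(F,Q)=0$ for $i\notin\{0,1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The locus in $W_\Pi$ where $F\oplus Q$ is semistable is closed. At a point of this locus, the stable factors of $F\oplus Q$ have classes in $\Pi$. They remain stable nearby, and their phases remain equal along $W_\Pi$. So the locus is also open, which proves (1).

If $W_\Pi$ is vertical, then $x^s(F)=0$ and (2) follows from Theorem \ref{thm-known}. Otherwise, let $s_-<s_+$ be the endpoints of $W_\Pi$. The isotropic vectors $p_\pm=(1,s_\pm,\frac12s_\pm^2)$ span $\Pi$. The vector $\alpha p_+-\beta p_-$ has
$$x^{s_-}=2\rho\alpha,\qquad x^{s_+}=2\rho\beta,\qquad \bD=4\rho^2\alpha\beta.$$
Hence one of the two numbers $x^{s_\pm}(F)^2$ is at most $\bD(F)$. By (1), we may apply Theorem \ref{thm-known} at points approaching the corresponding endpoint. This gives (2).

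For (3), shift so that $F,Q\in\cA_s$. The negative Ext groups vanish. By Serre duality, $\Ext^i(F,Q)=0$ for $i\geq4$, and
$$\Ext^3(F,Q)^*=\Hom(\mathrm H^0(Q),\mathrm H^{-1}(F)\otimes K_X).$$
If $W_\Pi$ is vertical, then $\mathrm H^0(Q)$ is zero-dimensional and this group vanishes. If $W_\Pi$ is a semicircle, the common phase is never an integer along it, so $F,Q\in\cA_s$ for all $s\in(s_-,s_+)$. The slopes of $\mathrm H^0(Q)$ modulo torsion are then at least $s_+$. The slopes of the torsion-free sheaf $\mathrm H^{-1}(F)\otimes K_X$ are at most $s_-+K_X\cdot h<s_+$. Again the group vanishes.
\end{proof}

\section{Minimally unstable objects}\label{sec-minimal}

In this section, we show that the absence of semistable objects forces an $\Ext^1$ group to vanish. On $\PP^2$, such a vanishing is derived from the deformation theory of the generic Harder--Narasimhan filtration \cite{DLP}. We instead trade direct sums for non-split extensions, a device familiar from the representation theory of algebras.

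\begin{lemma}\label{lem-straighten}
Let $S$ and $S'$ be $\sigma$-stable objects with phases $\phi<\phi'$, and let $S\to G\to S'$ be a non-split extension. Then all Harder--Narasimhan factors of $G$ have phases in $[\phi,\phi')$. The same holds for Gieseker stable torsion-free sheaves, with reduced Hilbert polynomials in place of phases.
\end{lemma}

\begin{proof}
The phases lie in $[\phi,\phi']$. If $\phi'$ occurs, there is a stable object $S''$ of phase $\phi'$ with a nonzero map to $G$. Since $\Hom(S'',S)=0$, the composition $S''\to S'$ is nonzero. It is therefore an isomorphism, and it splits the extension.
\end{proof}

\subsection{Collapsing walls}
The next statement holds for every stability condition and makes no numerical assumption on $v$.

\begin{proposition}\label{prop-collapse}
In the situation of Lemma \ref{lem-local}, suppose that $\cB$ contains an object of class $v$, and that for some $\sigma\in U$ there is no $\sigma$-semistable object of class $v$. Then there are nonzero objects $F,Q\in\cB$ with
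$$[F]+[Q]=v\qquad\text{and}\qquad\Hom(F,Q)=\Ext^1(F,Q)=0.$$
\end{proposition}

\begin{proof}
For $E\in\cB$ of class $v$, let $E_1$ be the $\sigma$-Harder--Narasimhan factor of largest phase, and consider the pair
$$(\phi_\sigma(E_1),\ |Z(E_1)|).$$
By Lemma \ref{lem-local}, $E_1$ is a subobject of $E$ in $\cB$. Only finitely many classes $[E_1]$ can occur, so we may choose $E$ with lexicographically smallest pair. The direct sum of the $\sigma$-stable factors of $E$ lies in $\cB$ and has the same pair. We may therefore assume that $E$ is this direct sum.

Write $E=F\oplus Q$, where $F$ is the sum of the factors of largest phase. Then $Q\neq0$ by hypothesis, and $\Hom(F,Q)=0$. Suppose $\Ext^1(S',S)\neq0$ for stable summands $S'$ of $F$ and $S$ of $Q$. Replace the summand $S\oplus S'$ of $E$ by a non-split extension. The new object lies in $\cB$ and has class $v$. By Lemma \ref{lem-straighten}, either its largest phase is smaller than that of $E$, or the largest phase is the same and the second entry of the pair has dropped by $|Z(S')|$. This contradicts the choice of $E$.
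\end{proof}

\subsection{Semistable sheaves}
We also need an existence theorem for sheaves whose constant does not depend on the rank. The same argument provides one.

\begin{proposition}\label{prop-sheaves}
There is a constant $C_0=C_0(X,H)$ such that every $v\in K(X)$ with $r>0$ and $\Delta(v)\geq C_0r^2$ is the class of a Gieseker semistable sheaf.
\end{proposition}

\begin{proof}
Give $\NS(X)_\R$ the Euclidean norm $\|\xi\|^2=2(\xi\cdot h)^2-\xi^2$. Then $|\xi\cdot\xi'|\leq\|\xi\|\,\|\xi'\|$. For a class of positive rank, put $\nu=c_1/r$ and $\delta=\Delta/(2r^2)$. If $v$ is a sum of classes $v_i$ of positive rank, then
\begin{equation}\label{eq-delta}
\delta(v)=\sum_i\frac{r_i}{r}\,\delta_i-\sum_{i<j}\frac{r_ir_j}{2r^2}(\nu_i-\nu_j)^2.
\end{equation}

Fix a basis of $\NS(X)$ modulo torsion. By rounding the coordinates of $\nu(v)$ up or down, we find line bundles $L_1,\dots,L_r$ whose first Chern classes add up to $c_1(v)$ and satisfy $\|c_1(L_i)-\nu(v)\|\leq R$. Here $R$ depends only on $(X,H)$. By \eqref{eq-delta}, $\delta(\bigoplus L_i)\leq R^2$. Assume $\delta(v)\geq R^2$. Then $v=[\bigoplus L_i]-n[\OO_p]$ for a point $p$ and an integer $n\geq0$, so $v$ is the class of a subsheaf of $\bigoplus L_i$ of colength $n$.

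Consider the torsion-free sheaves of class $v$ all of whose Harder--Narasimhan factors satisfy $|(\nu-\nu(v))\cdot h|\leq R$. We have just seen that such sheaves exist. They form a bounded family \cite[Theorem 3.3.7]{HuL}, so their Gieseker Harder--Narasimhan factors have only finitely many Hilbert polynomials \cite[Theorem 2.3.2]{HuL}. Choose one for which the reduced Hilbert polynomial of the first factor, and then the rank of the first factor, is smallest. Let $v_1,\dots,v_\ell$ be the classes of its Harder--Narasimhan factors, and suppose $\ell\geq2$.

Passing to the direct sum of the stable factors does not leave our family. By Lemma \ref{lem-straighten}, neither does replacing two summands by a non-split extension. As in the proof of Proposition \ref{prop-collapse}, it follows that $\Hom$ and $\Ext^1$ vanish from each stable factor of largest reduced Hilbert polynomial to each stable factor of smaller reduced Hilbert polynomial. Hence $\chi(v_1,v_j)\geq0$ for $j\geq2$. With $\xi_j=\nu_j-\nu_1$, Riemann--Roch turns this into
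$$\delta_1+\delta_j\leq\chi(\OO_X)+\tfrac12\xi_j\cdot(\xi_j-K_X)\leq\chi(\OO_X)+4R^2-\tfrac12\|\xi_j\|^2+\tfrac12\|K_X\|\,\|\xi_j\|.$$
The Bogomolov inequality gives $\delta_i\geq0$ for all $i$. So all the $\delta_i$ and $\|\xi_j\|$ are bounded in terms of $(X,H)$, and by \eqref{eq-delta} so is $\delta(v)$. If $\delta(v)$ exceeds this bound, we must have $\ell=1$.
\end{proof}

\section{Non-emptiness}\label{sec-nonempty}

We now rule out the decompositions of Proposition \ref{prop-collapse} on all walls of radius at least $t_1$, where $t_1>t_0$ is fixed for this section.

\subsection{The Euler form along a wall}
One of the two pieces of a decomposition may be much smaller than $v$. For this reason, each error term in the following estimate is bounded by a multiple of the size of the smaller piece.

\begin{proposition}\label{prop-euler}
There is an $\epsilon=\epsilon(X,H,t_1)>0$ with the following property. Suppose that
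\begin{equation}\label{eq-eps}
D=\bD(v)>0\qquad\text{and}\qquad\max\{|r_v|,|y_v|\}\leq\epsilon\sqrt D.
\end{equation}
Let $\sigma$ lie on a numerical wall for $v$ of radius $\rho\in[t_1,\infty]$. If $F$ and $Q$ are nonzero $\sigma$-semistable objects of the same phase with $[F]+[Q]=v$, then $\chi(F,Q)<0$.
\end{proposition}

\begin{proof}
Choose an adapted frame. By \eqref{eq-cone}, we can name the classes of the two objects $w$ and $u$, in some order, so that
$$\bar w=mf_0+\theta f_1,\qquad\bar u=m'f_0-\theta f_1,\qquad|\theta|\leq m\leq m',\qquad m+m'=\sqrt D.$$
Here $m>0$. We bound $-\chi(w,u)$ and $-\chi(u,w)$ from below at the same time, by estimating the third term of \eqref{eq-RR} in absolute value. Assume $\epsilon\leq1$. Implied constants will depend only on $X$, $H$ and $t_1$.

Lemma \ref{lem-wall}(2) and equation \eqref{eq-ranks} give
\begin{equation}\label{eq-small}
|y_w|\leq\kappa m,\qquad|r_w|\leq\frac{|\theta|}{\rho}+2\epsilon m=O(m).
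\end{equation}

\emph{The first two terms.} We have $\langle\bar w,\bar u\rangle=mm'+\theta^2$, and
$$y_w\cdot y_u=|y_w|^2+y_w\cdot y_v\geq-\kappa\epsilon\,m\sqrt D.$$

\emph{The canonical class.} Write
$$r_wc_u-r_uc_w=(r_wx_v-r_vx_w)h+(r_wy_v-r_vy_w).$$
By \eqref{eq-small}, the second summand has norm $O(\epsilon m\sqrt D)$. The coefficient of $h$ is $\det(\bar w,\bar v,q)$, where $q=(0,0,1)$. An adapted frame has determinant $\pm1$, and the $f_2$-coordinate of $q$ is $-r(f_2)$. By \eqref{eq-radius}, the determinant therefore has absolute value $|\theta|\sqrt D/\rho$. Thus
$$\left|\tfrac12K_X\cdot(r_wc_u-r_uc_w)\right|\leq\frac{a}{2\rho}\,|\theta|(m+m')+O(\epsilon m\sqrt D).$$

\emph{The last term.} Using \eqref{eq-small} once more,
$$-\chi(\OO_X)r_wr_u=\chi(\OO_X)r_w^2-\chi(\OO_X)r_wr_v\geq-\frac{b\,\theta^2}{\rho^2}-O(\epsilon m\sqrt D).$$

Since $(m-|\theta|)(m'-|\theta|)\geq0$, we have $|\theta|(m+m')\leq mm'+\theta^2$. Also $\theta^2\leq\frac12(mm'+\theta^2)$. Adding up, both $-\chi(w,u)$ and $-\chi(u,w)$ are at least
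$$\left(1-\frac{a}{2\rho}-\frac{b}{2\rho^2}\right)(mm'+\theta^2)-O(\epsilon m\sqrt D).$$
The number $t_0$ is the largest root of $2t^2-at-b$. As $\rho\geq t_1>t_0$, the first factor is bounded below by a positive constant. The second factor is at least $\frac12m\sqrt D$. The whole expression is therefore positive when $\epsilon$ is small.
\end{proof}

\subsection{Absence of collapsing walls}
Let $\Omega_v$ be the union of the numerical walls for $v$ of radius at least $t_1$, including the vertical wall if there is one. It contains the half-plane $t\geq t_1$, and each of its walls meets this half-plane. Hence $\Omega_v$ is connected.

\begin{theorem}\label{thm-persist}
Suppose $v$ satisfies \eqref{eq-eps}, and that there is a semistable object of class $v$ at one point of $\Omega_v$. Then there is a semistable object of class $v$ at every point of a neighborhood of $\Omega_v$ in $\Stab(X)$.
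\end{theorem}

\begin{proof}
Let $\Sigma\subset\Stab(X)$ be the set of stability conditions admitting a semistable object of class $v$. By Lemma \ref{lem-local}(1), $\Sigma\cap\Omega_v$ is closed in $\Omega_v$. It remains to see that each $\sigma_0\in\Sigma\cap\Omega_v$ is an interior point of $\Sigma$.

If not, Proposition \ref{prop-collapse} gives nonzero $\sigma_0$-semistable objects $F$ and $Q$ of the same phase, with classes adding up to $v$ and with $\Hom(F,Q)=\Ext^1(F,Q)=0$. The wall through $\sigma_0$ has radius greater than $t_0\geq\frac12|K_X\cdot h|$. Lemma \ref{lem-wall}(3) then shows that $\chi(F,Q)=\ext^2(F,Q)\geq0$. This contradicts Proposition \ref{prop-euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $C\geq\max\{1,\epsilon^{-2},C_0\}$, so that \eqref{eq-large} implies \eqref{eq-eps}. By Theorem \ref{thm-persist}, we only have to find a semistable object at one point with $t\geq t_1$. The shift functor changes the sign of $v$, so we may assume that $r>0$, or that $r=0$ and $x>0$.

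\emph{Case 1: $r>0$.} We have $\Delta(v)=\bD(v)-|y|^2\geq C_0r^2$. Proposition \ref{prop-sheaves} gives a slope semistable torsion-free sheaf $E$ of class $v$. For $s=x/r$, the object $E[1]$ lies in $\cA_s$ and has phase $1$. Hence $E$ is $\sigma_{s,t}$-semistable for all $t$.

\emph{Case 2: $r=0$.} Now $c_1(v)=xh+y$ with $x^2\geq C(1+|y|^2)$. Fix a very ample divisor $H'$. After increasing $C$, the class $c_1(v)-K_X-4H'$ is ample. By Kodaira vanishing and Castelnuovo--Mumford regularity, $c_1(v)$ is then very ample. So $v$ is the class of a line bundle $L$ of suitable degree on a smooth connected curve in $X$.

Take $s=e/x$ and $t>\max\{x,t_1\}$, so that $e^s(L)=0$ and $L$ has phase $\frac12$. Suppose $L$ is unstable, and let $F\subset L$ be its first Harder--Narasimhan factor in $\cA_s$. Then $F$ is a sheaf with
$$0\leq x^s(F)\leq x\qquad\text{and}\qquad e^s(F)>\tfrac12t^2r_F.$$
If $r_F\geq1$, we get $\bD(F)<x^2-t^2<0$, which is impossible. If $r_F=0$, the kernel of the map of sheaves $F\to L$ is both torsion and torsion-free. Then $F$ is a nonzero subsheaf of $L$, so $e^s(F)\leq e^s(L)=0$, again a contradiction. Thus $L$ is semistable.

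None of the constants used depends on $B$.
\end{proof}

\begin{remark}\label{rem-stable}
Let $v$ and $\sigma_0=\sigma_{s,t}$ be as in Theorem \ref{thm-main}. By Theorem \ref{thm-persist}, semistable objects of class $v$ exist for all $\sigma\in\Stab(X)$ near $\sigma_0$. By Lemma \ref{lem-local}, the classes of their stable factors lie in a finite set. Away from finitely many real hypersurfaces, these classes must be proportional to $v$. If $v$ is primitive, the objects are then stable.
\end{remark}

\subsection{Sharpness}
The term $r^2$ in \eqref{eq-large} has the right order. Indeed, on $\PP^2$ there are no Gieseker semistable sheaves of slope $\frac13$ with $\Delta<\frac{10}{9}r^2$ \cite{DLP}, so the Bridgeland moduli spaces of these classes are empty at large volume. The next example shows that the threshold $t_0$ cannot be lowered in general.

\begin{example}\label{ex-sharp}
Let $X=\PP^2$ and $B=0$, so that $t_0=\frac32$. For an integer $k\geq1$, take
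$$v=\left(1,0,-\tfrac12k(k+3)\right),\qquad s=-k-\tfrac32,\qquad 0<t<\tfrac32.$$
Put $\eta=\frac12(\frac94-t^2)>0$. The objects $\OO(-k)$ and $\OO(-k-3)[1]$ of $\cA_s$ are stable \cite[\S6]{ABCH}, and
$$Z(\OO(-k))=-\eta+\tfrac32it,\quad Z(v)=-\eta+(k+\tfrac32)it,\quad Z(\OO(-k-3)[1])=\eta+\tfrac32it.$$
These three numbers have strictly decreasing phases. If $E\in\cA_s$ were semistable of class $v$, comparison of phases and Serre duality would give $\Ext^i(\OO(-k),E)=0$ for all $i$. But $\chi(\OO(-k),v)=1$. So there is no $\sigma_{s,t}$-semistable object of class $v$, although $\bD(v)=k(k+3)$ is arbitrarily large.
\end{example}

\section{Walls from Farey neighbors}\label{sec-farey}

In this section, we use Theorem \ref{thm-main} to construct actual walls. From now on, $B=0$ and $t_1=t_0+1$, and \eqref{eq-large} refers to the constant $C$ found above for this $t_1$. Let $v$ be a class with $D=\bD(v)>0$, and write $\bar v=dv_0$ with $v_0\in\Lambda$ primitive and $d\geq 1$.

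\begin{definition}\label{def-admissible}
Let $W_\Pi$ be a semicircular numerical wall for $v$, with adapted frame $f_0,f_1,f_2$.
\begin{enumerate}
\item The wall is \emph{actual} if, arbitrarily close to its top point, there are two points on opposite sides of it with different sets of semistable objects of class $v$.
\item A \emph{splitting vector} is an element $mf_0+\theta f_1$ of $\Lambda$ with
$$0<|\theta|\leq\min\{m,\sqrt D-m\}.$$
The wall is \emph{admissible} if it has a splitting vector.
\item A \emph{Farey neighbor} of $v$ is a splitting vector whose image in $\Lambda/\ZZ v_0$ is primitive.
\end{enumerate}
\end{definition}

By \eqref{eq-cone}, a wall is admissible exactly when $\bar v$ is a sum of two non-proportional lattice vectors that satisfy $\bD\geq0$ and have the same phase along the wall. On such a wall, the lattice $\Lambda\cap\Pi$ has rank two. There is a surjective homomorphism
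$$\hgt:\Lambda\cap\Pi\to\ZZ$$
with kernel $\ZZ v_0$, unique up to sign, which we call the \emph{height}. Farey neighbors are the splitting vectors of height $\pm1$.

\begin{lemma}\label{lem-pick}
Every actual wall is admissible. Every admissible wall has a Farey neighbor with $\theta>0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-local} at the top point of the wall. If there is no splitting vector, then every subobject in $\cB$ of an object of class $v$ has class in $\R\bar v$. At all nearby points of the half-plane, the semistable objects of class $v$ are then exactly the even shifts of the objects of $\cB$ of class $v$. So the wall is not actual.

Now let $f$ be a splitting vector. Replacing it by $\bar v-f$ if necessary, assume $\theta>0$, and orient the height so that $\hgt(f)>0$. Every lattice point of positive height in the triangle with vertices $0,v_0,f$ is a splitting vector, by convexity. Let $f'$ be one of least height. The triangle with vertices $0,v_0,f'$ contains no lattice points except its vertices. By Pick's theorem, $\hgt(f')=1$.
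\end{proof}

\begin{proposition}\label{prop-farey}
Let $W_\Pi$ be a semicircular numerical wall for $v$ of radius greater than $t_1$. Suppose $v=w+u$ in $K(X)$, where $\bar w$ is a Farey neighbor on this wall and $v$, $w$ and $u$ all satisfy \eqref{eq-large}. Then on each side of $W_\Pi$ there is a semistable object of class $v$ which is unstable on the other side. In particular, $W_\Pi$ is actual.
\end{proposition}

\begin{proof}
Let $\sigma_0$ be the top point of the wall. By \eqref{eq-cone}, the classes $v$, $w$ and $u$ have the same phase there. Let $\cB$ be the corresponding category of semistable objects. Let $\sigma=\sigma_{s,t}$ be a point off the wall with $t\geq t_1$, close enough to $\sigma_0$ that Lemma \ref{lem-local} applies to all three classes.

For $f\in\R^3$ we have
$$\operatorname{Im}\left(Z_{s,t}(f)\overline{Z_{s,t}(v)}\right)=t\det(\bar v,f,p_{s,t}).$$
On $\Lambda\cap\Pi$, this function of $f$ is a nonzero multiple of the height, and the multiple changes sign across the wall. Orient the height so that the multiple is positive at $\sigma$. An object of $\cB$ then has larger $\sigma$-phase than $v$ exactly when its height is positive. After interchanging $w$ and $u$ if necessary, $\hgt(\bar w)=-1$ and $\hgt(\bar u)=1$.

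Theorem \ref{thm-main} provides $\sigma$-semistable objects $F$ and $Q$ of classes $w$ and $u$. By Lemma \ref{lem-local}(1), we may take them in $\cB$. Proposition \ref{prop-euler} gives $\chi(Q,F)<0$, so $\Ext^1(Q,F)\neq0$ by Lemma \ref{lem-wall}(3). Choose a non-split extension
$$0\to F\to E\to Q\to0$$
in $\cB$. We claim that $E$ is $\sigma$-semistable.

Otherwise, by Lemma \ref{lem-local}(2), $E$ has a subobject $S$ in $\cB$ of height at least $1$. Let $S'=S\cap F$, and let $S''$ be the image of $S$ in $Q$. If $S'\neq0$, then its phase is at most that of $F$, so $\hgt(S')\leq-1$. If $S''\neq Q$, then the phase of $Q/S''$ is at least that of $Q$, so $\hgt(Q/S'')\geq1$ and $\hgt(S'')\leq0$. The inequality $\hgt(S')+\hgt(S'')\geq1$ therefore forces $S'=0$ and $S''=Q$. Then $S$ splits the extension, a contradiction.

On the other side of the wall, $F$ has larger phase than $E$, so $E$ is unstable there.
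\end{proof}

\section{The number of walls}\label{sec-count}

In this section, we prove Theorem \ref{thm-count}. We keep its hypotheses, and all implied constants depend only on $X$, $H$ and $A$.

\subsection{Coordinates on the set of walls}
Let $g_1,g_2$ be an orthogonal basis of $\bar v^\perp$ with $\bD(g_1)=-1$ and $\bD(g_2)=1$. The numerical walls for $v$ are parameterized by $\tau\in\R$, with adapted frames
$$f_0=\bar v/\sqrt D,\qquad f_1(\tau)=g_1\cosh\tau+g_2\sinh\tau,\qquad f_2(\tau)=g_1\sinh\tau+g_2\cosh\tau.$$
We normalize the basis using \eqref{eq-ranks}, and compute radii by \eqref{eq-radius}.
\begin{itemize}
\item If $r>0$, take $r(g_1)=r/\sqrt D$ and $r(g_2)=0$. The vertical wall is $\tau=0$, and we choose the sign of $g_2$ so that the walls to its left have $\tau>0$. Their radii are $\sqrt D/(r\sinh\tau)$. Define $T$ by $\sinh T=\sqrt D/r$.
\item If $r=0$, take $r(g_1)=r(g_2)=1/\sqrt D$. The radii are $\sqrt De^{-\tau}$. A splitting vector has nonzero integral rank $\theta e^\tau/\sqrt D$ and $|\theta|\leq\frac12\sqrt D$, so admissible walls have $\tau>0$. Put $T=\frac12\log D$.
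\end{itemize}
In both cases, the walls to be counted are those with $0<\tau\leq T$, and
\begin{equation}\label{eq-T}
T=\frac12\log\frac{D}{1+r^2}+O(1).
\end{equation}
For $0\leq\tau\leq T$, the formulas above give
\begin{equation}\label{eq-sizes}
\rho\geq e^{T-\tau},\qquad\frac{e^\tau}{2\sqrt D}\leq r(f_1(\tau))=O(e^{\tau-T}),\qquad\frac{|y_v|}{\sqrt D}=O(e^{-T}).
\end{equation}

For each integer $0\leq j<T$, let $I_j=(j,\min\{j+1,T\}]$ and
$$R_j(\ell)=\{mf_0+\theta f_1(\tau):\ \tau\in I_j,\ 0<\theta\leq\min\{m,\ell-m\}\}.$$
The splitting vectors with $\theta>0$ on the walls with $\tau\in I_j$ are the points of $\Lambda\cap R_j(\sqrt D)$. Lebesgue measure in these coordinates is $\theta\,d\theta\,dm\,d\tau$, so $R_j(\ell)$ has volume $|I_j|\ell^3/24$.

Let $\|\cdot\|_j$ be the Euclidean norm for which $f_0,f_1(j),f_2(j)$ is an orthonormal basis. In this norm, the boundary of $R_j(1)$ is covered by a bounded number of images of the unit square under uniformly Lipschitz maps. Hence, for $\ell\leq\sqrt D$ and $\eta=O(\sqrt D)$,
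\begin{equation}\label{eq-boundary}
\text{the $\eta$-neighborhood of $\partial R_j(\ell)$ has volume $O(\eta D)$.}
\end{equation}

\begin{lemma}\label{lem-domain}
The lattice $\Lambda$ has a fundamental domain of $\|\cdot\|_j$-diameter $O(\sqrt De^{-j})$.
\end{lemma}

\begin{proof}
Since $\bD(f_1(j))=-1$, we can write $f_1(j)=p_{s,t}/t$ for some $s$, where $1/t=r(f_1(j))$. By \eqref{eq-sizes}, $t$ is bounded below and $t\leq2\sqrt De^{-j}$. For $f\in\R^3$,
$$\|f\|_j^2=\bD(f)+2\langle f,f_1(j)\rangle^2=x^s(f)^2+\frac{t^2}{2}r(f)^2+\frac{2}{t^2}e^s(f)^2.$$
The lattice contains $q=(0,0,1)$. Adding multiples of $q$ to the classes of $\OO_X(H)-\OO_X$ and of a suitable $\OO_X(nH)$, we find a vector of rank $0$ with $x^s=\sqrt{H^2}$ and a vector of rank $1$ with $|x^s|\leq\sqrt{H^2}$, both with $|e^s|\leq1$. These three vectors are independent and have norm $O(t)$. The Voronoi cell of $\Lambda$ therefore has diameter $O(t)$.
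\end{proof}

\subsection{Admissible walls}
We first count the walls allowed by the Bogomolov inequality.

\begin{proposition}\label{prop-admissible}
The number of admissible walls with $0<\tau\leq T$ is
$$\frac{1-(1-1/d)^3}{4\pi^2\lambda}\,D^{3/2}\,T+O(D^{3/2}).$$
\end{proposition}

\begin{proof}
Let $P_j$ be the image of $\Lambda\cap R_j(\sqrt D)$ in $\Lambda/\ZZ v_0$. By Lemma \ref{lem-pick}, the admissible walls with $\tau\in I_j$ correspond bijectively to the primitive elements of $P_j$. Let $n_j(k)$ be the number of elements of $P_j$ which are divisible by $k$. The number of primitive elements is $\sum_{k\geq1}\mu(k)n_j(k)$, where $\mu$ is the M\"obius function.

\emph{Step 1: small $k$.} Let $\Lambda_k=k\Lambda+\ZZ v_0$, a sublattice of index $k^2$. Then $n_j(k)$ is the number of cosets of $\ZZ v_0$ in $\Lambda_k$ that meet $R_j(\sqrt D)$. Each coset meets this region in a string of consecutive points. Moreover, $f$ and $f+v_0$ both lie in $R_j(\sqrt D)$ exactly when $f\in R_j((1-1/d)\sqrt D)$. Hence
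$$n_j(k)=\#\bigl(\Lambda_k\cap R_j(\sqrt D)\bigr)-\#\bigl(\Lambda_k\cap R_j((1-1/d)\sqrt D)\bigr).$$
By Lemma \ref{lem-domain}, $\Lambda_k$ has a fundamental domain of diameter $O(k\sqrt De^{-j})$. Comparing each count with a volume and using \eqref{eq-boundary}, we get for $k\leq e^j$
$$n_j(k)=\frac{V_j}{k^2}+O\left(\frac{D^{3/2}e^{-j}}{k}\right),\qquad\text{where}\quad V_j=\frac{1-(1-1/d)^3}{24\lambda}\,|I_j|\,D^{3/2}.$$

\emph{Step 2: large $k$.} Orthogonal projection identifies $\Lambda/\ZZ v_0$ with a lattice $\Lambda'\subset\bar v^\perp$ of covolume $\lambda d/\sqrt D$. Dividing by $k$, we see that $n_j(k)$ is at most the number of points $\theta f_1(\tau)\in\Lambda'$ with $\tau\in I_j$ and $0<\theta\leq\sqrt D/k$. If such a point is the projection of $f\in\Lambda$, then
$$D\theta^2=\langle f,\bar v\rangle^2-D\,\bD(f).$$
This is a positive element of $(2H^2)^{-2}\ZZ$, so $\theta\geq1/(2H^2\sqrt D)$. In particular, $n_j(k)=0$ for $k>2H^2D$.

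If the points in question lie on a line through the origin, they are multiples of one of them, so there are $O(D/k)$ of them. Otherwise, they lie in a disc of radius $O(\sqrt D/k)$ which contains two independent vectors of $\Lambda'$. Their number is then bounded by a constant times the area of the disc divided by the covolume, which is $O(D^{3/2}/k^2)$. In either case,
$$n_j(k)=O\left(\frac{D^{3/2}}{k^2}+\frac Dk\right).$$

Using Step 1 for $k\leq e^j$ and Step 2 for $e^j<k\leq2H^2D$, we obtain
$$\sum_k\mu(k)n_j(k)=\frac{6}{\pi^2}V_j+O\bigl((j+1)e^{-j}D^{3/2}+D\log D\bigr).$$
There are $O(\log D)$ values of $j$, and $\sum_j|I_j|=T$. Summing over $j$ gives the result.
\end{proof}

\subsection{Actual walls}
It remains to show that Proposition \ref{prop-farey} applies to almost all of these walls.

\begin{proof}[Proof of Theorem \ref{thm-count}]
By Lemma \ref{lem-pick}, Proposition \ref{prop-admissible} and \eqref{eq-T}, it is enough to show that only $O(D^{3/2})$ admissible walls with $0<\tau\leq T$ are not actual. This is clear if $T$ is bounded. We may therefore assume that $D/(1+r^2)$ is so large that $v$ satisfies \eqref{eq-large}.

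By \eqref{eq-sizes}, walls of radius at most $t_1$ occur for only a bounded number of values of $j$. Each $R_j(\sqrt D)$ contains $O(D^{3/2})$ lattice points, so we may discard these walls.

Consider an admissible wall of radius greater than $t_1$ with $\tau\in I_j$. Choose a Farey neighbor
$$f=mf_0+\theta f_1(\tau)\in R_j(\sqrt D),$$
and put $m'=\sqrt D-m$. The kernel of $K(X)\to\Lambda$ contains the classes $[\OO_X(c)]-[\OO_X(-c)]=(0,2c,0)$ for all divisors $c$ with $c\cdot H=0$. These form a full lattice in $h^\perp$. We can therefore lift $f$ to a class $w\in K(X)$ with
$$\left|y_w-\frac{m}{\sqrt D}\,y_v\right|=O(1).$$
The class $u=v-w$ satisfies the same estimate with $m'$ in place of $m$. Since $|r_w|\leq2m\,r(f_1(\tau))$, the bounds \eqref{eq-sizes} give
$$1+r_w^2+|y_w|^2=O\bigl(1+m^2e^{2(j-T)}\bigr),$$
and similarly for $u$.

Let $C'\geq1$ be a constant, and suppose that
\begin{equation}\label{eq-deep}
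\min\{m,m'\}-\theta\geq C'\bigl(1+\sqrt De^{2(j-T)}\bigr).
\end{equation}
Then $1\leq m\leq\sqrt D$, and
$$\bD(w)=m^2-\theta^2\geq m(m-\theta)\geq C'\bigl(1+m^2e^{2(j-T)}\bigr).$$
The same holds for $u$. If $C'$ is large enough, both classes satisfy \eqref{eq-large}, and the wall is actual by Proposition \ref{prop-farey}.

If \eqref{eq-deep} fails, then moving $f$ parallel to $f_0$ shows that it lies within distance $O(1+\sqrt De^{2(j-T)})$ of $\partial R_j(\sqrt D)$. By Lemma \ref{lem-domain} and \eqref{eq-boundary}, the number of such lattice points is
$$O\bigl(D+D^{3/2}e^{2(j-T)}+D^{3/2}e^{-j}\bigr).$$
A splitting vector determines its wall, and the sum of these bounds over $0\leq j<T$ is $O(D^{3/2})$. This completes the proof.
\end{proof}

\end{document}
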